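\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\chr}{char}

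\begin{document}

\title[Ext-algebras and Poincar\'e series for deformations]{Noetherian Ext-algebras and Poincar\'e series for infinitesimal deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field whose Ext-algebra is noetherian, and let $f$ be an arbitrary Hochschild $2$-cocycle. We determine when the Ext-algebra of the infinitesimal deformation $A_f$ is noetherian. This always holds in positive characteristic, while in characteristic zero it is governed by an obstruction built from $f\circ f$. The criterion extends to any Artin local base. Whether or not the obstruction vanishes, every $A_f$-module has a rational Poincar\'e series as soon as finitely generated graded modules over the Ext-algebra of $A$ have rational Hilbert series, for instance when $A$ satisfies (Fg). With two parameters the Poincar\'e series can be transcendental.
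\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a finite dimensional algebra over a field $\K$ and let $S$ be the direct sum of its simple modules. The Ext-algebra $\E(A)=\Ext_A^*(S,S)$ controls minimal resolutions of $A$-modules. When it is noetherian, the cohomology of every module is finitely generated over it, and this is the usual way of proving that Poincar\'e series are rational. The noetherian property has been studied for group algebras and group schemes, commutative local rings, and Koszul and monomial algebras, see for instance \cite{BH, CKKM, Ev, FS, GSSZ}. It is a consequence of the condition (Fg) on which the theory of support varieties rests \cite{EHSST}.

Gerstenhaber \cite{Ge} attached to each Hochschild $2$-cocycle $f$ an algebra $A_f$ over $\K[t]/(t^2)$, the infinitesimal deformation of $A$ along $f$. He showed that the class of the composition product $f\circ f$ in $\HH^3(A)$ is the obstruction to extending it to second order.

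Redondo, Rom\'an and Rossi Bertone \cite{RRR} began the comparison of $\E(A_f)$ with $\E(A)$. For two families of cocycles they found that $\E(A_f)$ is $\E(A)\otimes\K[x]$ or $\E(A)$ as a graded vector space, and they computed the product. Recently Jerez, Redondo and Rom\'an \cite{JRR} constructed, for any $f$, a complex computing the Hochschild cohomology of $A_f$ with coefficients in an $A$-bimodule, and hence $\E(A_f)$. Its differential involves all the iterated compositions of $f$, and they determine its cohomology when $f\circ f=0$.

Our purpose is to decide, with no hypothesis on $f$, which finiteness properties of $\E(A)$ survive deformation. Assume that $\E(A)$ is noetherian and let $\chi\colon \HH^*(A)\to\E(A)$ be the characteristic morphism. We prove that $\E(A_f)$ is always noetherian in positive characteristic, and that in characteristic zero
\[
\E(A_f)\ \text{is noetherian}\quad\Longleftrightarrow\quad \chi(f\circ f)\in\chi(f)\cdot\Ext^1_A(S,S).
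\]
In terms of a quiver, the condition says that $t^2=0$ is a minimal relation of $A_f$ at every vertex (Corollary \ref{cor:Af}). This is a special case of a criterion for deformations over any Artin local ring (Theorem \ref{thm:noeth}). For commutative algebras the analogous condition always holds, by a theorem of Avramov \cite{Av1}. In general it can fail: it does so for a deformation of a $9$-dimensional monomial algebra of global dimension $3$. In particular, (Fg) is not preserved in characteristic zero.

When the condition fails, the usual argument for rationality is not available. Nevertheless, Theorem \ref{thm:rational} shows that the Poincar\'e series of \emph{every} $A_f$-module is a linear combination of Hilbert series of finitely generated $\E(A)$-modules, divided by $1-z^{2d}$ for some $d$, with $d=1$ in characteristic zero. Thus all these series are rational if $A$ has finite global dimension, or satisfies (Fg), or is Koszul with noetherian Ext-algebra. The same holds over $\K[t]/(t^m)$. This is a noncommutative counterpart of Gulliksen's theorem \cite{Gu}, valid in a situation where his cohomology operators need not exist. It is special to one parameter: over $\K[t_1,t_2]/(t_1^2,t_2^2)$ Betti numbers can detect the integer points of a plane curve, and Poincar\'e series can be transcendental (Theorem \ref{thm:two}).

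Some of our tools are classical. We replace $A$ by a dg algebra obtained from a resolution of the residue field of the base, as in \cite{Ta, BG}. The argument in positive characteristic adapts the one of Golod and Evens for finite groups \cite{Go, Ev}; see \cite{NWW} for related results. The main step in characteristic zero is to let an exponent become an indeterminate, in the manner of Bernstein's theory of complex powers \cite{Be}. The missing cohomology operator is then replaced by a symmetry that translates this indeterminate by one.

Section 1 fixes the notation, and Section 2 sets up two spectral sequences. In Section 3 we compute a minimal projective resolution for an obstructed deformation. Section 4 studies which cohomology classes of the base lift to the deformation. The results on Ext-algebras are proved in Section 5, and those on Poincar\'e series in Section 6.

\section{Preliminaries}

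The field $\K$ is algebraically closed and $A$ is a finite dimensional $\K$-algebra. Modules over finite dimensional algebras are left modules of finite dimension unless otherwise stated. A ring is called noetherian if it is so on both sides.

\subsection{Deformations of associative algebras}

Let $R$ be a commutative local finite dimensional $\K$-algebra with maximal ideal $\mathfrak m$.

\begin{definition}
A \emph{deformation of $A$ over $R$} is an $R$-algebra $\Lambda$, free as an $R$-module, with $\Lambda/\mathfrak m\Lambda=A$.
\end{definition}

The deformations over $\K[t]/(t^2)$ are the algebras $A_f=A\oplus At$ with product
\[
(a+a't)(b+b't)=ab+(ab'+a'b+f(a,b))t,
\]
where $f$ is a normalized Hochschild $2$-cocycle. We write
\[
(f\circ f)(a,b,c)=f(f(a,b),c)-f(a,f(b,c)).
\]
This is a $3$-cocycle.

\subsection{Ext-algebras and series}\label{sub:series}

The algebras $A$ and $\Lambda$ have the same simple modules $S_i$. We set $S=\bigoplus_i S_i$, $\E(A)=\Ext^*_A(S,S)$ and $\E(\Lambda)=\Ext^*_\Lambda(S,S)$, and we denote by $\epsilon_i$ the projection onto $S_i$. Composition makes $\Ext^*_\Lambda(S,M)$ a right $\E(\Lambda)$-module. If $\E(\Lambda)$ is right noetherian, induction on the length of $M$ shows that this module is noetherian. The same applies to $A$.

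The \emph{Poincar\'e series} and the \emph{Bass series} of a $\Lambda$-module $M$ are the vectors
\[
P_M(z)=\Big(\sum_n\dim\Ext^n_\Lambda(M,S_i)z^n\Big)_i,\quad
I_M(z)=\Big(\sum_n\dim\Ext^n_\Lambda(S_i,M)z^n\Big)_i .
\]
The Poincar\'e series of $M$ is the Bass series of the dual $\Lambda^{\op}$-module. Our hypotheses are left-right symmetric, so it suffices to study Bass series.

A finitely generated graded right $\E(A)$-module $N$ has a Hilbert series $H_N(z)=(\sum_n\dim (N^n\epsilon_i)z^n)_i$. Let $\cH(A)$ be the $\Z[z^{\pm1}]$-span of all these series. In each of the following cases $\E(A)$ is noetherian and $\cH(A)$ consists of vectors of rational functions.
\begin{enumerate}
\item The algebra $A$ has finite global dimension. Then the entries are Laurent polynomials.
\item The algebra $A$ satisfies (Fg), that is, $\HH^*(A)$ is noetherian and $\E(A)$ is a finite module over it. Then the Hilbert--Serre theorem applies, and the nonzero poles are roots of unity.
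\item The algebra $A$ is Koszul and $\E(A)$ is noetherian. Then $\E(A)$ has finite global dimension and rational Hilbert series \cite{BGS}.
\end{enumerate}

\subsection{The base ring}

Let $K$ be the acyclic closure of $\K$ over $R$. It is a graded commutative dg $R$-algebra which is a minimal free resolution of $\K$. Hence $\overline K=K\otimes_R\K$ equals $\Tor^R(\K,\K)$, and its graded dual is $U=\Ext^*_R(\K,\K)$. With the Yoneda product, and with the coproduct dual to the product of $\overline K$, the algebra $U$ is a connected cocommutative Hopf algebra; see \cite{GL} and \cite[\S\S 6, 10]{Av2}. We denote by $\pi^2$ the space of its primitive elements of degree $2$. We use two known facts.
\begin{enumerate}
\item[(R1)] If $U$ is right noetherian, then $R$ is a complete intersection \cite{BH}.
\item[(R2)] If $R$ is a complete intersection and $v_1,\dots,v_c$ is a basis of $\pi^2$, then the $v_l$ generate a central polynomial subalgebra of $U$. For every finite $R$-module $M$, the module $\Ext^*_R(\K,M)$ is finitely generated over this subalgebra; see \cite{Gu} and \cite[\S\S 9, 10]{Av2}.
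\end{enumerate}
For $R=\K[t]/(t^m)$ with $m\ge2$, the space $\pi^2=U^2$ has a single basis element $v$.

\section{Spectral sequences}

Let $\Lambda$ be a deformation of $A$ over $R$. We use two forms of the change of rings spectral sequence \cite[Chapter XVI]{CE}. The first is defined for arbitrary complexes, and the second carries products.

\subsection{The canonical filtration}

Set $\Gamma=\Lambda\otimes_RK$, a dg algebra in cohomological degrees $\le0$. Since $\Lambda$ is free over $R$, the map $\Gamma\to A$ is a quasi-isomorphism. For a dg $\Gamma$-module $X$, of any dimension, put
\[
\Ext^n_\Gamma(S,X)=\Hom_{D(\Gamma)}(S,X[n]).
\]
If $X$ is an $A$-module, this is $\Ext^n_A(S,X)$.

The canonical truncations $\tau^{\le q}X$ give a spectral sequence of right $\E(A)$-modules, natural in $X$, with
\begin{equation}\label{eq:ss}
E_2^{p,q}(X)=\Ext_A^p(S,H^qX),\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,q-r+1}.
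\end{equation}
It converges to $\Ext^*_\Gamma(S,X)$ if $X$ is bounded below. We call $E_r^q=\bigoplus_pE_r^{p,q}$ the $q$-th \emph{row}. It equals $Z_r^q/B_r^q$, where the submodules $B_r^q\subset Z_r^q$ of $E_2^q$ are
\begin{equation}\label{eq:BZ}
\begin{split}
B_r^q&=\Ker\big(E_2^q\to\Ext^*_\Gamma(S,\tau^{[q,q+r-2]}X)\big),\\
Z_r^q&=\Ima\big(\Ext^*_\Gamma(S,\tau^{[q-r+2,q]}X)\to E_2^q\big).
\end{split}
\end{equation}
The differential $d_r$ entering row $q$ vanishes if and only if $B_r^q=B_{r+1}^q$.

For a $\Lambda$-module $M$ let $X_M=\Hom_\Lambda(\Gamma,M)=\Hom_R(K,M)$. As $\Gamma$ is a bounded above complex of free $\Lambda$-modules, adjunction gives
\[
\Ext^*_\Gamma(S,X_M)=\Ext^*_\Lambda(S,M),\qquad H^qX_M=\Ext^q_R(\K,M).
\]
This adjunction commutes with restriction from $\Lambda$ to $R$. Therefore the edge map $\Ext^q_\Gamma(S,X_M)\to\Hom_A(S,H^qX_M)$ is the restriction map to $\Ext^q_R(S,M)=\Hom_\K(S,\Ext^q_R(\K,M))$.

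By minimality of $K$ we have $X_S=U\otimes S$ with zero differential, and $\Gamma$ acts on it through $A\otimes\overline K$. Here $\overline K$ acts on $U$ by the transpose of its multiplication. In this case restriction is a morphism of algebras
\[
\res\colon\E(\Lambda)\longrightarrow\End_A(S)\otimes U=\prod_i\epsilon_i\otimes U .
\]
Its image is $\prod_i\epsilon_i\otimes C_i$, where the subalgebra $C_i\subset U$ is the image of $\Ext^*_\Lambda(S_i,S_i)$.

\subsection{Products}

\begin{lemma}\label{lem:mult}
There is a first quadrant spectral sequence of algebras
\[
\E(A)\otimes U\Longrightarrow\E(\Lambda)
\]
starting on the second page, in which $\E(A)\otimes1$ consists of permanent cycles and whose edge map to $\End_A(S)\otimes U$ is $\res$. For each $\Lambda$-module $M$ there is a spectral sequence of right modules over it,
\[
\Ext_A^p(S,\Ext_R^q(\K,M))\Longrightarrow\Ext^{p+q}_\Lambda(S,M).
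\]
\end{lemma}

\begin{proof}
Let $P\to S$ and $P'\to M$ be projective resolutions over $\Lambda$; they are also free resolutions over $R$. Consider the Hochschild complex of the $R$-algebra $\Lambda$,
\[
C(M)=\prod_{p\ge0}\Hom_R\big(\Lambda^{\otimes_Rp},\Hom_R(P,P')\big)[-p].
\]
Taking $P'=P$, the cup product makes $C(S)$ a dg algebra, and $C(M)$ is a right dg module over it. We have $C(M)=\Hom_\Lambda(\widetilde P,P')$, where $\widetilde P$ is the bar resolution of $P$ relative to $R$. The map $\widetilde P\to P$ is a homotopy equivalence, so the inclusion $\Hom_\Lambda(P,P')\to C(M)$ is a quasi-isomorphism. It respects products.

The filtration by $p$ is complete and multiplicative, and its first page is $\Hom_\K(A^{\otimes p},\Ext^q_R(S,M))$. This lies in the first quadrant, so the spectral sequence converges. The second page is $\HH^p(A,\Ext_R^q(S,M))$. Now use the identifications $\Ext^*_R(S,M)=\Hom_\K(S,\Ext^*_R(\K,M))$ and $\Ext^*_R(S,S)=\End_\K(S)\otimes U$. The projection onto $p=0$ induces restriction.
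\end{proof}

\section{Projective resolutions}\label{sec:example}

The following computation shows what can go wrong in characteristic zero, and it exhibits the polynomial dependence on the degree that is used in Section \ref{sec:series}. In this section $\chr\K=0$ and $R=\K[t]/(t^2)$.

\begin{example}\label{ex:main}
Let $Q$ be the quiver
\[
\xymatrix{0 \ar@<3pt>[rr]^{\alpha} & & 1 \ar@<3pt>[ll]^{\beta} \ar[dl]^{\gamma} \\ & 2 \ar[ul]^{\delta} &}
\]
with paths composed from right to left, and set
\[
A=\K Q/(\beta\alpha,\ \gamma\alpha,\ \delta\gamma),\qquad
\Lambda=RQ/(\beta\alpha-te_0,\ \gamma\alpha,\ \delta\gamma-t\beta).
\]
The only overlap between the relations is $\delta\gamma\alpha$, and it is resolvable since $t\beta\alpha=t^2e_0=0$. By the diamond lemma \cite{Ber}, $\Lambda$ is free over $R$ with basis $e_0,e_1,e_2,\alpha,\beta,\gamma,\delta,\alpha\beta,\alpha\delta$. Hence $\Lambda=A_f$ for some $f$. Over $A$ we have $\Omega S_0=S_1$, $\Omega S_1=Ae_0\oplus S_2$ and $\Omega S_2=Ae_0$, so $A$ has global dimension $3$.
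\end{example}

Give $\alpha$ weight $0$ and $\beta,\gamma,\delta,t$ weight $1$. Then $\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$, where $\Lambda_0$ has basis $e_0,e_1,e_2,\alpha$ and $\Lambda_2$ has basis $t\beta,t\gamma,t\delta,t\alpha\beta,t\alpha\delta$. Put $w=te_1-\alpha\beta$ and define
\begin{align*}
\omega_1&=\alpha,\qquad \omega_2=w+\gamma,\qquad \omega_3=\beta+(w+\alpha\delta)+(te_2-\gamma),\\
\omega_{2j+1}&=\beta+\big(w+\tfrac1j(\alpha\delta-t\alpha)\big)+(te_2-\gamma)\qquad (j\ge2),\\
\omega_{2j+2}&=(te_0+\delta-j\beta)+(w+t\alpha)+(te_2+\gamma)\qquad (j\ge1).
\end{align*}
For $n\ge3$ the three displayed summands of $\omega_n$ are $e_0\omega_n$, $e_1\omega_n$ and $e_2\omega_n$.

\begin{proposition}\label{prop:res}
The minimal projective resolution of $S_0$ over $\Lambda$ is
\[
\cdots\xrightarrow{\ \omega_5\ }\Lambda\xrightarrow{\ \omega_4\ }\Lambda\xrightarrow{\ \omega_3\ }\Lambda(e_1+e_2)\xrightarrow{\ \omega_2\ }\Lambda e_1\xrightarrow{\ \omega_1\ }\Lambda e_0\to S_0\to0,
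\]
where the maps are right multiplications.
\end{proposition}

\begin{proof}
The relations give $\beta w=w\alpha=0$, $\gamma w=t\gamma$, $w^2=-t\alpha\beta$ and $\Lambda_1t\alpha=0$. Hence $\omega_2\omega_1=0$. For $j\ge1$, the components of the remaining products at the vertices $0,1,2$ are
\begin{align*}
\omega_3\omega_2&:\quad 0,\qquad -t\alpha\beta+t\alpha\beta,\qquad t\gamma-t\gamma;\\
\omega_{2j+2}\omega_{2j+1}&:\quad t\beta+(t\delta-t\beta)-t\delta,\qquad -t\alpha\beta+t\alpha\beta,\qquad -t\gamma+t\gamma;\\
\omega_{2j+3}\omega_{2j+2}&:\quad 0,\qquad -t\alpha\beta+\tfrac1{j+1}(t\alpha\beta+jt\alpha\beta),\qquad t\gamma-t\gamma.
\end{align*}
So we have a complex.

For $n\ge3$ the four elements $e_0\omega_n$, $e_1\omega_n$, $e_2\omega_n$, $\alpha\omega_n$ are linearly independent. The space $\Lambda_1\omega_n$ contains $t\beta,\frac1jt\delta,t\gamma$ if $n=2j+1$, and it contains $t\delta-jt\beta,\ t\delta+t\beta,\ t\gamma$ if $n=2j+2$. It is stable under left multiplication by $\alpha$, so it equals $\Lambda_2$. Thus $\dim\Lambda\omega_n=9$ for $n\ge3$.

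Finally, $\Lambda\omega_1$ has basis $\alpha,te_0,t\alpha$, and $\Lambda\omega_2$ has basis $w,\gamma,t\beta,t\gamma,t\alpha\beta$. The projective modules have dimensions $4,8,14,18,18,\dots$, so the complex is exact. It is minimal because every $\omega_n$ lies in the radical.
\end{proof}

\begin{corollary}\label{cor:notnoeth}
The algebra $\Ext^*_\Lambda(S_0,S_0)$ is not finitely generated, and $\E(\Lambda)$ is not noetherian.
\end{corollary}

\begin{proof}
The space $\Ext^n_\Lambda(S_0,S_0)$ is zero for $n=1,2$ and one dimensional for $n\ge3$. For $n\ge1$ the $n$-th term of the resolution is generated in weight $n-1$. Since weights add under products, the product of two classes of positive degree is zero. So the corner $\epsilon_0\E(\Lambda)\epsilon_0$ is neither finitely generated nor noetherian.
\end{proof}

For $b,c\in\K$ let $N_{b,c}$ be the $\Lambda$-module with basis $s$ at vertex $0$, $u_1$ at vertex $1$, and $u_2,u$ at vertex $2$, defined by
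\[
\gamma u_1=u,\qquad tu_2=u,\qquad \beta u_1=bs,\qquad\delta u_2=cs.
\]
All other actions of $t$ and of the arrows on the basis are zero. The quotient $L=N_{b,c}/\K s$ does not depend on $b,c$. The class of $0\to S_0\to N_{b,c}\to L\to0$ is linear in $(b,c)$, and we write it as $b\xi_\beta+c\xi_\delta\in\Ext^1_\Lambda(L,S_0)$.

\begin{lemma}\label{lem:pencil}
The space $\Ext^n_\Lambda(S_0,L)$ is zero for $n<2$ and one dimensional for $n\ge2$. In suitable bases, the maps $\Ext^n_\Lambda(S_0,L)\to\Ext^{n+1}_\Lambda(S_0,S_0)$ given by composition with $\xi_\beta$ and $\xi_\delta$ are, for $j\ge 1$,
\[
(\xi_\beta,\xi_\delta)=(1,0)\ \text{ if } n=2j,\qquad (\xi_\beta,\xi_\delta)=(j,1)\ \text{ if }n=2j+1 .
\]
\end{lemma}

\begin{proof}
We apply $\Hom_\Lambda(-,N_{b,c})$ to the resolution. The differential leaving degree $n$ is left multiplication by $\omega_{n+1}$. We have $\omega_2u_1=u$ and, for $j\ge1$,
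\begin{align*}
\omega_{2j+1}u_1&=bs-u,& \omega_{2j+1}u_2&=u,\\
\omega_{2j+2}u_1&=u-jbs,& \omega_{2j+2}u_2&=u+cs,
\end{align*}
while $u$ and $s$ are annihilated. So $\Ext^*_\Lambda(S_0,L)$ has as a basis the class of $u_1+u_2$ in each degree $2j$ and the class of $u_2-u_1$ in each degree $2j+1$. The connecting morphism sends these classes to $bs$ and $(jb+c)s$. It agrees with composition up to a sign depending only on $n$.
\end{proof}

\section{Liftings}

We return to an arbitrary deformation $\Lambda$ of $A$ over $R$.

\begin{definition}
An element $u\in U$ \emph{lifts} if $1\otimes u$ lies in the image of $\res$, that is, if $u\in C_i$ for all $i$.
\end{definition}

\subsection{Liftings in positive characteristic}

\begin{proposition}\label{prop:liftp}
If $\E(A)$ is noetherian, then every homogeneous primitive element of $U$ of sufficiently large degree lifts. In particular, if $\chr\K=p>0$ and $v\in\pi^2$, then $v^{p^s}$ lifts for all large $s$.
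\end{proposition}

\begin{proof}
Let $X=X_S=U\otimes S$, so that $\tau^{\le0}X=S$. The kernels
\[
J_q=\Ker\big(\E(A)\to\Ext^*_\Gamma(S,\tau^{\le q}X)\big)
\]
form an ascending chain of right ideals. Hence $J_{q-1}=J_q$ for all large $q$. Let $u$ be primitive of such a degree $q$.

Since $u$ vanishes on products of elements of positive degree of $\overline K$, the subspace $V=(\K\oplus\K u)\otimes S$ is a dg submodule of $X$. We obtain a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&S\ar[r]\ar[d]&V\ar[r]\ar[d]&S[-q]\ar[r]\ar[d]^{u\otimes 1}&0\\
0\ar[r]&\tau^{\le q-1}X\ar[r]&\tau^{\le q}X\ar[r]&(H^qX)[-q]\ar[r]&0.}
\]
Let $o\in\Ext_A^{q+1}(S,S)$ be the class of the first row. The connecting morphism of the second row sends $u\otimes1\in\Hom_A(S,H^qX)$ to the image of $o$ in $\Ext^{q+1}_\Gamma(S,\tau^{\le q-1}X)$. By exactness $o\in J_q$. Then $o\in J_{q-1}$, so this image is zero. Therefore $u\otimes1$ comes from $\Ext_\Gamma^q(S,\tau^{\le q}X)$, and hence from $\Ext^q_\Gamma(S,X)$.

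In characteristic $p$, the $p$-th power of a primitive element of even degree is primitive. This gives the last assertion.
\end{proof}

\subsection{Liftings in characteristic zero}

\begin{proposition}\label{prop:lift0}
Let $\chr\K=0$. If $U$ is finitely generated as a right $C_i$-module, then $\pi^2\subset C_i$.
\end{proposition}

\begin{proof}
The algebra $\overline K$ is graded central in $A\otimes\overline K$, so its elements act on $X_{S_i}=U\otimes S_i$ by graded morphisms of dg $\Gamma$-modules. By naturality of the edge map, $C_i$ is stable under $\overline K$. This means that the coproduct maps $C_i$ into $U\otimes C_i$. By cocommutativity it maps $C_i$ into $C_i\otimes C_i$, so $C_i$ is a Hopf subalgebra.

By the Milnor--Moore theorem \cite{MM}, $C_i$ and $U$ are the enveloping algebras of their graded Lie algebras of primitive elements $\mathfrak h\subset\mathfrak g$. By the Poincar\'e--Birkhoff--Witt theorem, $U$ is a free right $C_i$-module on a space isomorphic to the graded symmetric algebra of $\mathfrak g/\mathfrak h$. This space is finite dimensional by hypothesis. So $\mathfrak g/\mathfrak h$ vanishes in even degrees.
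\end{proof}

\subsection{Liftings for $A_f$}

Let $W=\End_\K(S)$ and let $\rho\colon A\to W$ be the action. Then $\E(A)=\HH^*(A,W)$, and $\chi\colon\HH^*(A)\to\E(A)$ is induced by $\rho$.

\begin{proposition}\label{prop:liftAf}
For $\Lambda=A_f$, in any characteristic, the following are equivalent.
\begin{enumerate}
\item[(a)] The generator $v$ of $\pi^2$ lifts.
\item[(b)] $\chi(f\circ f)\in\chi(f)\cdot\Ext^1_A(S,S)$.
\end{enumerate}
Suppose that $A_f=\K Q/I$ with $I$ admissible. Let $J$ be the ideal generated by the arrows, and let $t_i\in e_i\K Qe_i$ represent $te_i$. Then these conditions are also equivalent to
\begin{enumerate}
\item[(c)] $t_i^2\notin JI+IJ$ for every vertex $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $\Ext^2_\Lambda(S,S)=\HH^2(\Lambda,W)$ classifies square zero extensions $0\to W\to\widetilde\Lambda\to\Lambda\to0$. Since $t$ acts as zero on $W$, we have $\HH^2(R,W)=W$, and restriction sends an extension to $\tilde t^{\,2}$, for any preimage $\tilde t$ of $t$. Thus (a) holds if and only if there is an extension with $\tilde t^{\,2}=1_W$.

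Given such an extension, choose preimages $\tilde a$ of the elements $a\in A\subset A_f$, depending linearly on $a$. Define cochains $D$ and $h$ of $A$ with values in $W$ by
\[
\tilde t\tilde a=\tilde a\tilde t+D(a),\qquad \tilde a\tilde b=\widetilde{ab}+\widetilde{f(a,b)}\,\tilde t+h(a,b).
\]
With respect to the section $a+a't\mapsto\tilde a+\widetilde{a'}\,\tilde t$, the cocycle of the extension is
\begin{equation}\label{eq:g}
g(a+a't,b+b't)=h(a,b)+a'D(b)+\rho\big(f(a',b)+f(a,b')+a'b'\big).
\end{equation}
Conversely, every cochain of this form satisfies $g(t,t)=1_W$. So (a) holds if and only if \eqref{eq:g} is a cocycle for some $D$ and $h$.

Let $\partial$ denote the Hochschild differential. Using $\partial f=0$, for $a,b,c\in A$ we find
\begin{align*}
\partial g(a,b,c)&=\partial h(a,b,c)-f(a,b)D(c)-\rho\big((f\circ f)(a,b,c)\big),\\
\partial g(at,b,c)&=-a\,\partial D(b,c),\\
\partial g(a,bt,c)&=\partial g(a,b,ct)=0.
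\end{align*}
Moreover, $\partial g$ vanishes when at least two arguments lie in $At$. Hence $g$ is a cocycle if and only if $\partial D=0$ and $\rho(f\circ f)+\rho f\cup D=\partial h$. Such $D$ and $h$ exist exactly when (b) holds.

For (c), recall that $\Ext^2_\Lambda(S_i,S_i)$ is the dual of $e_i(I/(JI+IJ))e_i$. A linear form corresponds to the pushout of the extension $\K Q/(JI+IJ)$ of $\Lambda$. Its restriction to $R$ is therefore its value on $t_i^2$. So $v\in C_i$ if and only if the class of $t_i^2$ is nonzero.
\end{proof}

\section{Ext-algebras}

\begin{proposition}\label{prop:ascent}
Let $\E(A)$ be noetherian and let $R$ be a complete intersection. Suppose that $v_1^d,\dots,v_c^d$ lift for some $d\ge1$. Then $\E(\Lambda)$ is noetherian, and $(1-z^{2d})^cI_M(z)\in\cH(A)$ for every $\Lambda$-module $M$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:mult}. The subalgebra
\[
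B=\E(A)[v_1^d,\dots,v_c^d]\subset\E(A)\otimes U
\]
is noetherian and consists of permanent cycles.

By (R2), $N=\Ext^*_R(\K,M)$ is finitely generated over $A[v_1^d,\dots,v_c^d]$. The quotients of the finite filtration of $N$ by the submodules $(\rad A)^jN$ have the form $\bigoplus_iS_i\otimes N_i$, with each $N_i$ finitely generated over $\K[v_1^d,\dots,v_c^d]$. Hence the second page $\Ext^*_A(S,N)$ is a noetherian right $B$-module, and so is its subquotient $E_\infty$.

For $M=S$ the second page is $\E(A)\otimes U$, which is finitely generated over $B$ on both sides. Then the associated graded algebra of $\E(\Lambda)$ is noetherian. The filtration is finite in each degree, so $\E(\Lambda)$ is noetherian.

For general $M$, the series $I_M(z)$ is the Hilbert series of $E_\infty$. Its product with $(1-z^{2d})^c$ is the alternating sum of the Hilbert series of the Koszul homology modules of $E_\infty$ with respect to $v_1^d,\dots,v_c^d$. These are finitely generated $\E(A)$-modules.
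\end{proof}

\begin{theorem}\label{thm:noeth}
Let $\E(A)$ be noetherian and let $\Lambda$ be a deformation of $A$ over $R$.
\begin{enumerate}
\item If $\chr\K>0$, then $\E(\Lambda)$ is noetherian if and only if $R$ is a complete intersection.
\item If $\chr\K=0$, then $\E(\Lambda)$ is noetherian if and only if $R$ is a complete intersection and every element of $\pi^2$ lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Proposition \ref{prop:ascent}. In positive characteristic we take for $d$ a large power of $\chr\K$ and use Proposition \ref{prop:liftp}. In characteristic zero we take $d=1$.

Conversely, let $\E(\Lambda)$ be noetherian. The $\Lambda$-module $\Hom_R(\Lambda,\K)$ is finite dimensional, so
\[
\Ext^*_\Lambda(S,\Hom_R(\Lambda,\K))=\Ext^*_R(S,\K)=\bigoplus_i\Hom_\K(S_i,\K)\otimes U
\]
is a noetherian right $\E(\Lambda)$-module. The action is through $\res$, so on the $i$-th summand it is through $C_i$. Thus $U$ is a noetherian right $C_i$-module for each $i$. In particular $U$ is a right noetherian ring, and $R$ is a complete intersection by (R1). In characteristic zero, Proposition \ref{prop:lift0} shows that $\pi^2\subset C_i$ for all $i$.
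\end{proof}

Combining this theorem with Proposition \ref{prop:liftAf}, we obtain the following.

\begin{corollary}\label{cor:Af}
Let $\E(A)$ be noetherian and let $f$ be any Hochschild $2$-cocycle. If $\chr\K>0$, then $\E(A_f)$ is noetherian. If $\chr\K=0$, then $\E(A_f)$ is noetherian if and only if
\[
\chi(f\circ f)\in\chi(f)\cdot\Ext^1_A(S,S).
\]
For $A_f=\K Q/I$ with $I$ admissible, this condition means that $t_i^2\notin JI+IJ$ for every vertex $i$.
\end{corollary}

\begin{example}
The condition holds if $A_f$ extends to a deformation over $\K[t]/(t^3)$, because $f\circ f$ is then a coboundary. It also holds if $f$ takes values in $\rad A$, a case treated in \cite{RRR}, because $\rho(f\circ f)=0$.

It fails in Example \ref{ex:main}. There the square of $t_0=\beta\alpha$ vanishes as a consequence of the other relations:
\[
t^2e_0=t\beta\alpha=\delta\gamma\alpha=0 .
\]
In that example $A$ satisfies (Fg) and $A_f$ does not. The same relations define an algebra with noetherian Ext-algebra in every positive characteristic.
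\end{example}

\section{Poincar\'e series}\label{sec:series}

\subsection{One parameter}

Let $R=\K[t]/(t^m)$ with $m\ge2$. In characteristic zero we shall prove that the spectral sequence of $X_M$ is eventually periodic, even if no power of $v$ lifts.

Assume that $\chr\K=0$. Then $K=R[T,Y]$, with $T$ of degree $-1$, $Y$ of degree $-2$, and
\[
T^2=0,\qquad dT=t,\qquad dY=-t^{m-1}T .
\]
Let $M$ be a $\Lambda$-module and let $\lambda$ be an indeterminate. On the graded module $X=\bigoplus_{q\in\Z}M[\lambda]x_q$, with $x_q$ of degree $q$, define $\Lambda[\lambda]$-linear operators by
\begin{align*}
d(yx_{2j})&=ty\,x_{2j+1},& d(yx_{2j+1})&=t^{m-1}y\,x_{2j+2},\\
T(yx_{2j})&=0,& T(yx_{2j+1})&=y\,x_{2j},\\
Y(yx_{2j})&=(\lambda+j)y\,x_{2j-2},& Y(yx_{2j+1})&=(\lambda+j)y\,x_{2j-1}.
\end{align*}
They satisfy $d^2=T^2=0$, $TY=YT$, $dT+Td=t$ and $dY-Yd=-t^{m-1}T$. Hence $X$ is a dg $\Gamma$-module, and $\lambda$ is an endomorphism of it. Set $X_0=X/\lambda X$.

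\begin{lemma}\label{lem:X}
\begin{enumerate}
\item The map $\theta(y(\lambda)x_q)=y(\lambda+1)x_{q+2}$ is an isomorphism $X\to X[2]$ of dg $\Gamma$-modules, and $\lambda\theta^j=\theta^j(\lambda-j)$ for all $j\in\Z$.
\item The subspace $\bigoplus_{q\ge0}Mx_q$ is a dg submodule of $X_0$ isomorphic to $X_M$. The inclusion induces an isomorphism on $H^q$ for $q\ge1$.
\item $E_2^q(X)=E_2^q(X_0)[\lambda]$ for all $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the formulas. In $X_0$ we have $Tx_0=Yx_0=Yx_1=0$, so the subspace in (2) is a dg submodule. Its projection onto $Mx_0=M$ is a morphism of complexes of $\Lambda$-modules. The adjoint morphism to $\Hom_\Lambda(\Gamma,M)$ is bijective, because
\[
Y^j(yx_{2j})=TY^j(yx_{2j+1})=j!\,yx_0 .
\]
The assertion on cohomology is clear. For (3), the differential does not involve $\lambda$, so $H^qX=(H^qX_0)[\lambda]$, and $\Ext^*_A(S,-)$ commutes with direct sums.
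\end{proof}

\begin{proposition}\label{prop:periodic}
Let $\chr\K=0$ and let $\E(A)$ be noetherian. Then the spectral sequence \eqref{eq:ss} of $X_M$ has $d_r=0$ for all large $r$. Moreover, there exists $q_1$ such that the rows $E_\infty^q(X_M)$ and $E_\infty^{q+2}(X_M)$ have the same Hilbert series for all $q\ge q_1$.
\end{proposition}

\begin{proof}
The spectral sequence of $X$ consists of graded modules over the noetherian ring $\E(A)[\lambda]$. By Lemma \ref{lem:X}(3), each row is finitely generated. The isomorphism $\theta$ commutes with the differentials and identifies row $q$ with row $q+2$.

\emph{Step 1.} The ascending chains $(B_r^0(X))_r$ and $(B_r^1(X))_r$ stabilize. Applying powers of $\theta$, we find $r_0$ such that $d_r=0$ on all rows of the spectral sequence of $X$ for $r\ge r_0$.

\emph{Step 2.} Fix $r$. Let $V^q$ denote either $E_r^q(X)$ for all $q$, or the cokernel of the differential $d_r$ entering $E_r^q(X)$ for all $q$. We claim that $\lambda$ is injective on $V^q$ for large $q$.

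The elements of $V^0\oplus V^1$ annihilated by some nonzero polynomial in $\lambda$ form a submodule. It is finitely generated, so it is annihilated by a single nonzero polynomial $b(\lambda)$. Hence $\lambda-j$ is injective on $V^0\oplus V^1$ whenever $b(j)\neq0$. Since $\chr\K=0$, this holds for all large integers $j$. By Lemma \ref{lem:X}(1), $\lambda$ is then injective on $V^{2j}\oplus V^{2j+1}$.

\emph{Step 3.} For each $r$, the natural map
\begin{equation}\label{eq:spec}
E_r^q(X)/\lambda E_r^q(X)\longrightarrow E_r^q(X_0)
\end{equation}
is an isomorphism for large $q$. For $r=2$ this is Lemma \ref{lem:X}(3). For the inductive step, consider a complex $V'\to V\to V''$ of $\K[\lambda]$-modules. If $\lambda$ is injective on $V''$ and on the cokernel of $V\to V''$, then homology at $V$ commutes with reduction modulo $\lambda$. By Step 2 this applies to
\[
E_r^{q+r-1}(X)\to E_r^q(X)\to E_r^{q-r+1}(X)
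\]
for large $q$, which gives the claim for $r+1$.

\emph{Step 4.} Choose $q_0\ge1$ such that, for $q\ge q_0$, the map \eqref{eq:spec} is an isomorphism for $r=r_0$ and $\lambda$ is injective on $E_{r_0}^q(X)$. We show by induction that \eqref{eq:spec} is an isomorphism for all $r\ge r_0$ and $q\ge q_0$.

Assume this for $r$. By Step 1 and surjectivity, the differentials $d_r$ of $X_0$ leaving a row $q\ge q_0$ vanish. Those entering such a row start in a higher row, so they vanish too. Thus, for $q\geq q_0$, neither side of \eqref{eq:spec} changes on the next page. This completes the induction, and it also shows that $B_r^q(X_0)=B_{r_0}^q(X_0)$ for $r\ge r_0$ and $q\ge q_0$.

\emph{Step 5.} By \eqref{eq:BZ} and Lemma \ref{lem:X}(2), we have
\[
B_r^q(X_M)=B_r^q(X_0)\ \text{ for } q\ge1,\qquad E_r^q(X_M)=E_r^q(X_0)\ \text{ for }q\ge r-1 .
\]
So, in the spectral sequence of $X_M$, no nonzero differential $d_r$ with $r\ge r_0$ enters a row $q\ge q_0$. The negative rows are zero. For each of the finitely many rows $0\le q<q_0$, the chain $(B_r^q(X_M))_r$ stabilizes because $E_2^q(X_M)$ is a noetherian $\E(A)$-module. Hence there is $r_1\ge r_0$ with $d_r=0$ for all $r\ge r_1$.

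Put $q_1=q_0+r_1$. For $q\ge q_1$ we obtain
\[
E_\infty^q(X_M)=E_{r_1}^q(X_0)=E_{r_0}^q(X)/\lambda E_{r_0}^q(X).
\]
Each $E_{r_0}^{p,q}(X)\epsilon_i$ is a finitely generated $\K[\lambda]$-module on which $\lambda$ is injective. Therefore $\dim E_\infty^{p,q}(X_M)\epsilon_i$ equals the rank of this module. The isomorphism $\theta$ is semilinear for the automorphism $\lambda\mapsto\lambda+1$ of $\K[\lambda]$, so the rank is the same for $q$ and $q+2$.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $\E(A)$ be noetherian and let $\Lambda$ be a deformation of $A$ over $\K[t]/(t^m)$, for instance $\Lambda=A_f$ with $f$ arbitrary. There is an integer $d\ge1$ such that
\[
(1-z^{2d})\,I_M(z)\in\cH(A)\qquad\text{and}\qquad(1-z^{2d})\,P_M(z)\in\cH(A^{\op})
\]
for every $\Lambda$-module $M$. One can take $d=1$ if $\chr\K=0$, and a power of $\chr\K$ otherwise.
\end{theorem}

\begin{proof}
By duality it suffices to treat $I_M$. In positive characteristic apply Propositions \ref{prop:liftp} and \ref{prop:ascent}. In characteristic zero, let $H_q(z)\in\cH(A)$ be the Hilbert series of the finitely generated module $E_\infty^q(X_M)$. Proposition \ref{prop:periodic} gives
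\[
I_M(z)=\sum_{q\ge0}z^qH_q(z)=\sum_{q<q_1}z^qH_q(z)+z^{q_1}\,\frac{H_{q_1}(z)+zH_{q_1+1}(z)}{1-z^2}.\qedhere
\]
\end{proof}

The cases listed in Subsection \ref{sub:series} now give the following.

\begin{corollary}\label{cor:rational}
Suppose that $A$ satisfies {\rm(Fg)}, or that $A$ is Koszul with noetherian Ext-algebra. Then, for every $f$, all $A_f$-modules have rational Poincar\'e and Bass series. Under {\rm(Fg)} their Betti numbers are eventually given by quasi-polynomials. If $A$ has finite global dimension they are eventually periodic, with period dividing $2$ in characteristic zero.
\end{corollary}

\subsection{Two parameters}

Let $\chr\K=0$ and let $A$ and $\Lambda$ be as in Example \ref{ex:main}. Then $\Lambda'=\Lambda\otimes_\K\Lambda$ is a deformation over $\K[t_1,t_2]/(t_1^2,t_2^2)$ of the algebra $A\otimes A$, which has finite global dimension. Let $S'$ be the simple module $S_0\otimes S_0$.

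\begin{theorem}\label{thm:two}
Let $B_0,B_1,B_2$ be $r\times r$ matrices over $\K$. There is a $\Lambda'$-module $N$ such that $\sum_n\dim\Ext^n_{\Lambda'}(S',N)z^n$ differs by a rational function from
\[
(z^2+z^3)\sum_{j_1,j_2\ge1}\dim\Ker(B_0+j_1B_1+j_2B_2)\,z^{2j_1+2j_2}.
\]
In particular, some $\Lambda'$-module has a transcendental Bass series, and its dual has a transcendental Poincar\'e series.
\end{theorem}

\begin{proof}
With the notation of Lemma \ref{lem:pencil}, put $L'=L\otimes L$ and
\[
\xi=B_0\,\xi_\delta\otimes\xi_\delta+B_1\,\xi_\beta\otimes\xi_\delta+B_2\,\xi_\delta\otimes\xi_\beta\in\Ext^2_{\Lambda'}(L'^{\,r},S'^{\,r}).
\]
Let $\Sigma$ be the cokernel of the injective envelope of $S'$. Then $\xi$ is the class of an extension $0\to\Sigma^r\to N\to L'^{\,r}\to0$. The connecting morphism for $\Ext^*_{\Lambda'}(S',-)$ is, up to sign, composition with $\xi$,
\[
\Ext^n_{\Lambda'}(S',L'^{\,r})\longrightarrow\Ext^{n+1}_{\Lambda'}(S',\Sigma^r)=\Ext^{n+2}_{\Lambda'}(S',S'^{\,r}).
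\]
Let $\rho_n$ be its rank. By the K\"unneth formula, Proposition \ref{prop:res} and Lemma \ref{lem:pencil}, the series of $\Ext^*_{\Lambda'}(S',L')$ and $\Ext^*_{\Lambda'}(S',\Sigma)$ are rational. So the series in the statement equals a rational function minus $(1+z)\sum_n\rho_nz^n$.

The source of the connecting morphism is a sum of copies of $\K^r$, indexed by the bidegrees $(n_1,n_2)$ with $n_1,n_2\ge2$ and $n_1+n_2=n$. The copy in bidegree $(n_1,n_2)$ is mapped to bidegree $(n_1+1,n_2+1)$. By Lemma \ref{lem:pencil}, this map is, up to sign,
\[
\begin{cases}
B_0+j_1B_1+j_2B_2&\text{if }(n_1,n_2)=(2j_1+1,2j_2+1),\\
B_1&\text{if $n_1$ is even and $n_2$ is odd},\\
B_2&\text{if $n_1$ is odd and $n_2$ is even},\\
0&\text{if both are even}.
\end{cases}
\]
The last three cases contribute a rational function to $\sum_n\rho_nz^n$. In the first case $n=2j_1+2j_2+2$, and the rank is $r$ minus the dimension of the kernel. This proves the formula.

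Now choose the matrices so that
\[
B_0+j_1B_1+j_2B_2=\begin{pmatrix}j_2&j_1\\ j_1&1\end{pmatrix}.
\]
The sum in the statement becomes $\sum_{j\ge1}z^{2j(j+1)}$. This series is not rational, since it has arbitrarily long gaps. By Fatou's theorem \cite{Fa}, a power series with integer coefficients converging in the open unit disc is rational or transcendental. So it is transcendental.
\end{proof}

\begin{remark}
The algebra $\Lambda'$ is an infinitesimal deformation of $\Lambda\otimes A$, which is in turn an infinitesimal deformation of $A\otimes A$. By Corollary \ref{cor:rational}, all modules over $\Lambda\otimes A$ have rational Poincar\'e and Bass series. Hence this property alone is not preserved by infinitesimal deformations, and it cannot replace the noetherian hypothesis in Theorem \ref{thm:rational}.
\end{remark}

\end{document}
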